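\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ic}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\RS}{\mathfrak S}
\newcommand{\z}{\boldsymbol z}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Two-point Pad\'e approximants and Hilbert's inequality]
{Strong asymptotics of two-point Pad\'e approximants via Hilbert's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n/Q_n$ be the two-point Pad\'e approximants to a Cauchy integral over one of the
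simplest Buslaev compacts that separate the plane. Their strong asymptotics was found by
Yattselev through a matrix Riemann--Hilbert analysis with theta, Bessel, and Airy
parametrices. We give a short proof of his theorems, for the same weights and with the same
error rates, that uses no special functions and solves no local parametrix problem.
Endpoints and triple points are handled by one a priori estimate, which follows from
Cauchy's formula and Hilbert's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be holomorphic near the origin and near infinity, the two germs being possibly
unrelated. The conditions $\deg P_n,\deg Q_n\le n$ and
\begin{equation}\label{Pade}
(Q_nf-P_n)(z)=\begin{cases}\cO(z^n), & z\to0,\\ \cO(z^{-1}), & z\to\infty,\end{cases}
\end{equation}
form a homogeneous system of $2n+1$ linear equations in $2n+2$ unknowns. Hence there is a
non-trivial solution, and necessarily $Q_n\not\equiv0$. The ratio $P_n/Q_n$ is the
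\emph{two-point Pad\'e approximant of type} $(n,n+1)$.

For interpolation at one point, Stahl \cite{St97} proved that the approximants to a function
with branch points converge in capacity off a certain symmetric contour. Buslaev \cite{Bus13}
obtained the two-point analogue, in which the contour may separate the plane. Strong
asymptotics for some power-like functions is due to Komlov and Suetin \cite{KS14}.
Yattselev \cite{Y21} established it for Cauchy integrals of analytic Jacobi-type weights on
the simplest separating contours; see also \cite{Y21b}. His argument, like that of
\cite{ApY15}, applies the steepest descent method \cite{DZ93} to the matrix problem of
\cite{FIK92}. It is carried out in four cases and needs a global parametrix made of theta
functions, Bessel parametrices at the endpoints, Airy parametrices at the triple points, and
the solvability theory of problems with small jumps.

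Our purpose is to prove the main results of \cite{Y21}, Theorems~1 and~4 in the arXiv
numbering, without these tools and in all four cases at once. As $Q_n$ exists by linear
algebra, an a priori estimate is all that is needed. At an endpoint and at a triple point
alike, the remainder in \eqref{Pade} leads to the relation
$Z(\xi e^{\pi\ic})+Z(\xi e^{-\pi\ic})=2\mu Z(\xi)$. Cauchy's formula turns it into an
integral equation with the kernel $1/(s+\xi)$, and by Hilbert's inequality this equation is
coercive whenever $\mu>-1$. This gives the rate $1/n$ directly; see Lemma~\ref{lem:key}.

Several ingredients are borrowed. The scalar boundary relation on a Riemann surface is
Nuttall's \cite{Nut90}; it was developed in \cite{Sue00,BY13} for weights with inverse square
root singularities. Formula \eqref{tilde} is one row of the usual opening of lenses, and the
coordinates in Lemma~\ref{lem:coord} correspond to one row of the error matrix of \cite{Y21}.
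Compactness arguments for functions with single-valued modulus go back to Widom \cite{Wid69},
and a global parametrix was built without theta functions in \cite{KM11}. For the Bessel
function $K_\nu$, an identity of the form \eqref{Stieltjes} appears in Boyd's work
\cite{Boyd90}. Piorkowski \cite{Pio19} showed that a priori bounds can replace local
parametrices, and derived such bounds from orthogonality for positive weights on $[-1,1]$.
Here the weights are complex, and positivity comes from the kernel instead.

\section{Main Results}

Fix $a$ with $0<|a|<1$ and put $\mathfrak j(z):=(z+z^{-1})/2$. Buslaev's compact $F$ is the
preimage under $\mathfrak j$ of the Chebotar\"ev continuum of $\{-1,1,\mathfrak j(a)\}$. For
real $a$ it is the union of the counterclockwise oriented unit circle $\T$ and the segment
$[a^{-1},a]$, oriented towards $a$; they cross at $b:=a/|a|$. For non-real $a$ it is a Jordan
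curve through two points $b^{\pm1}$, together with two arcs attached to it at these points;
any orientation of the four arcs may be used. In both cases $F_{a^{\pm1}}$ denotes the arc
joining $a^{\pm1}$ to $b^{\pm1}$, and we set
\[
E:=\{a,a^{-1},b,b^{-1}\},\qquad F^\circ:=F\setminus E.
\]
The complement of $F$ consists of two simply connected domains $D_0\ni0$ and
$D_\infty\ni\infty$, and
\begin{equation}\label{diff}
\frac{(z-b)(z-b^{-1})}{(z-a)(z-a^{-1})}\frac{\dd z^2}{z^2}<0\quad\text{along }F^\circ.
\end{equation}
Let $G$ be the Green function with pole at $0$ in $D_0$ and with pole at $\infty$ in
$D_\infty$, extended by zero to $F$.

Put $p:=0$ for real $a$ and $p:=1$ otherwise. Let $w(z)\sim z^{p+1}$, $z\to\infty$, be the
branch of
\[
\sqrt{(z-a)(z-a^{-1})(z-b)^p(z-b^{-1})^p}
\]
holomorphic off $F_a\cup F_{a^{-1}}$. Set $\widehat w:=w$ in $D_0$ and $\widehat w:=-w$ in
$D_\infty$, so that $\widehat w_+=-\widehat w_-$ on all of $F^\circ$. Given a weight $\rho$,
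define
\[
f(z):=\frac1{2\pi\ic}\int_F\frac{\rho(s)\dd s}{s-z},\qquad h:=\rho\,\widehat w_+,\qquad
R_n:=z^{-n}(Q_nf-P_n).
\]

We call a function a \emph{unit} at a point if it extends to a holomorphic function without
zeros near that point. The weights of \cite{Y21} are as follows. The class $\cW_2$ consists of
those $\rho$ for which $h$ is a unit at every point of $F$. For the class $\cW_1$ one requires
that
\begin{itemize}
\item $\rho$ is a unit at every point of $F^\circ$;
\item $\rho(s)(s-a)^{-\alpha}$ is a unit at $a$ and $\rho(s)(s-a^{-1})^{-\beta}$ is a unit at
$a^{-1}$, for some $\alpha,\beta>-1$;
\item if $a$ is real, $h$ is a unit at $b$;
\item if $a$ is not real, the restrictions of $\rho$ to the three arcs meeting at
$e\in\{b,b^{-1}\}$ are units at $e$, and near $e$ their sum over the incoming arcs is
identically equal to their sum over the outgoing ones.
\end{itemize}
For real $a$ it is also assumed, in both classes, that $h$ has winding number zero on $\T$.

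\subsection{Asymptotics for Real $a$}

With $\sqrt x:=\ic\sqrt{|x|}$ for $x<0$ and continuous branches of the logarithms, put
\begin{gather*}
\varphi(z):=\frac{z+b+w(z)}{\sqrt a+\sqrt{a^{-1}}},\qquad
D(z):=\exp\left\{\frac1{2\pi\ic}\int_\T\frac{\log h(s)\dd s}{s-z}\right\},\\
S(z):=\exp\left\{\frac{w(z)}{2\pi\ic}\int_{[a^{-1},a]}
\frac{\log\widehat h(s)}{s-z}\frac{\dd s}{w_+(s)}\right\},\qquad
\widehat h:=D^2h^{\mp1}\ \text{ on }F_{a^{\pm1}},
\end{gather*}
and
\begin{equation}\label{QR-real}
\cQ_n:=\begin{cases}(z/\varphi)^nS/D&\text{in }D_0,\\ \varphi^nD/S&\text{in }D_\infty,\end{cases}
\qquad \cR_n:=\frac{w}{\widehat w}\,\frac1{\cQ_n}.
\end{equation}

\begin{theorem}[Yattselev]\label{thm:real}
Let $a$ be real and $\rho\in\cW_1\supset\cW_2$. Then $\deg Q_n=n$ for all large $n$. If $Q_n$
is monic and $\gamma_n:=\lim_{z\to\infty}z^n/\cQ_n(z)$, then
\[
Q_n=\gamma_n(1+\upsilon_{\cQ_n})\cQ_n,\qquad wR_n=\gamma_n(1+\upsilon_{\cR_n})\cR_n .
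\]
On each closed set $B\subset\overline\C\setminus F$ both error terms satisfy
\begin{equation}\label{rate}
|\upsilon|\le C\begin{cases}1/n,&\rho\in\cW_1,\\ c^n,&\rho\in\cW_2,\end{cases}
\end{equation}
where $C$ and $c<1$ do not depend on $n$.\footnote{They have to depend on $B$: for $h\equiv2$
the polynomial $Q_n$ is a multiple of $\varphi^n+(z/\varphi)^n$, and
$|\upsilon_{\cQ_n}|=e^{-nG}$.}
\end{theorem}

\subsection{Asymptotics for Non-Real $a$}

Now the leading terms are described by a boundary value problem, which we pose for every $a$.
Let $\pi:\RS\to\overline\C$ be the Riemann surface of $w$. It has genus $p$. We write $\z$ for
a point over $z$ and $\z^*$ for its image under the interchange of sheets. Since
$\widehat w_+=-\widehat w_-$, the surface consists of two copies $D_\cQ$, $D_\cR$ of
$\overline\C\setminus F$ glued crosswise along $\Delta:=\pi^{-1}(F)$. Let $z_\cQ$, $z_\cR$ be
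their points over $z$. A function $X$ on $\pi^{-1}(U\setminus F)$ is the same as a pair
$(X_\cQ,X_\cR)$ of functions on $U\setminus F$. For example, $\bw:=(-\widehat w,\widehat w)$ is
meromorphic on $\RS$.

For $e\in E$ define $\kappa(e)$ by $|h(s)|\asymp|s-e|^{\kappa(e)}$ as $s\to e$. We call $X$ a
\emph{solution over} an open set $U$ if its components are holomorphic in $U\setminus F$, except
for possible poles at infinity, have continuous traces on $U\cap F^\circ$ with
\begin{equation}\label{jump}
X_{\cR\pm}=hX_{\cQ\mp},
\end{equation}
and satisfy
\begin{equation}\label{growth}
X_\cQ=\cO\big(|z-e|^{-\kappa(e)/2}\big),\quad X_\cR=\cO\big(|z-e|^{\kappa(e)/2}\big),
\qquad z\to e\in E\cap U.
\end{equation}

\begin{proposition}\label{prop}
Let $\rho\in\cW_1\cup\cW_2$ and $n\in\N$. There are non-zero solutions $\Psi_n$ and
$\Psi_{n-1}^\star$ over $\overline\C$, each unique up to a constant factor, whose
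$\cR$-components are $\cO(z^n)$ at the origin and for which
\begin{equation}\label{infty}
\Psi_n=\big(\cO(z^n),\cO(z^p)\big),\quad
\Psi^\star_{n-1}=\big(\cO(z^{n-1}),\cO(z^{p+1})\big),\qquad z\to\infty.
\end{equation}
If $a$ is real, $\Psi_n$ is a multiple of $(\cQ_n,z^n/\cQ_n)$. Otherwise $\Psi_n$ has exactly
one zero $\z_n\in\RS$ beyond what is prescribed, and for small $\varepsilon>0$ the set
\[
\N_\varepsilon:=\{n:\ \z_n\text{ lies outside the $\varepsilon$-neighborhood of }\infty_\cQ\}
\]
contains at least one of any two consecutive indices.
\end{proposition}

Zeros lying on $\Delta$ are explained in Section~\ref{ssec:frames}. For non-real $a$ these are
the functions $\Psi_n$, $\Psi_{n-1}^\star$ of \cite{Y21}.\footnote{There $0_\cR$, $\infty_\cQ$,
$\infty_\cR$ are denoted by $0^{(1)}$, $\infty^{(1)}$, $\infty^{(0)}$. In the growth condition
at $a^{-1}$ in Theorem~2 of the arXiv version the two sheets are interchanged; the jump
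relation forces the form \eqref{growth}.} We measure pairs by
\[
\|X\|_n(z):=|z|^{-n/2}\max\big\{|X_\cQ(z)|e^{-nG(z)/2},\,|X_\cR(z)|e^{nG(z)/2}\big\}.
\]
Fix a closed disk $B_0\subset\C\setminus(F\cup\{0\})$ and require
\begin{equation}\label{norm}
\max_{B_0}\|\Psi_n\|_n=\max_{B_0}\|\Psi^\star_{n-1}\|_n=1.
\end{equation}
The normalization of \cite[Theorem~5]{Y21} differs from this one by factors bounded away from
$0$ and $\infty$, which do not affect the next statement. For non-real $a$ put
\[
\cQ_n:=\Psi_{n,\cQ},\qquad \cR_n:=(w/\widehat w)\,z^{-n}\Psi_{n,\cR},
\]
and define $\cQ^\star_{n-1}$, $\cR^\star_{n-1}$ by the same formulae with $\Psi^\star_{n-1}$ in
place of $\Psi_n$.

\begin{theorem}[Yattselev]\label{thm:complex}
Let $a$ be non-real, $\rho\in\cW_1\cup\cW_2$, and $\varepsilon>0$. Then $\deg Q_n=n$ for all
large $n\in\N_\varepsilon$. If $Q_n$ is monic and $\gamma_n:=\lim_{z\to\infty}z^n/\cQ_n(z)$,
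then
\begin{equation}\label{asymp}
\begin{aligned}
Q_n&=\gamma_n\big[(1+\upsilon_{n1})\cQ_n+\upsilon_{n2}\cQ^\star_{n-1}\big],\\
wR_n&=\gamma_n\big[(1+\upsilon_{n1})\cR_n+\upsilon_{n2}\cR^\star_{n-1}\big],
\end{aligned}
\end{equation}
where $\upsilon_{n1},\upsilon_{n2}$ are holomorphic in $\overline\C\setminus F$, vanish at
infinity, and satisfy \eqref{rate} on each closed set $B\subset\overline\C\setminus F$.
\end{theorem}

Below we put $\N_\varepsilon:=\N$ for real $a$. Constants denoted by $C$ never depend on $n$.
Estimates for sectionally holomorphic functions include their one-sided traces.

\section{Proof of Proposition~\ref{prop}}

\subsection{Nuttall's Differential}

A square root $\omega$ of the differential in \eqref{diff} is meromorphic on $\RS$, odd under
$\z\mapsto\z^*$, and purely imaginary along the connected set $\Delta$. Each of the four simply
connected components of $\RS\setminus\Delta$ contains one pole of $\omega$, which is simple with
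residue $\pm1$, and there are no other poles. Thus $\re\int_a^{\z}\omega$ is single-valued,
vanishes on $\Delta$, and equals $\pm G$ in each component. Being harmonic near $\Delta$, it
changes sign across every arc of $\Delta$. We choose $\omega$ so that this function is $G$ on
$D_\cR$ and $-G$ on $D_\cQ$. Then
\[
\Phi(\z):=z^{1/2}\exp\Big\{-\frac12\int_a^{\z}\omega\Big\}
\]
is a multi-valued meromorphic function with single-valued modulus and divisor
$0_\cR-\infty_\cQ$, and $\|X\|_n(z)$ is the larger of the two values of $|X/\Phi^n|$ over $z$.

Let $E_\rho$ be the set of points of $E$ at which $h$ is not a unit; it is empty for
$\rho\in\cW_2$. Each $e\in E_\rho$ is a ramification point of $\RS$, where $d=1$ or $d=3$ arcs
of $F$ meet. The function $\xi:=\int_e^{\z}\omega$ is odd and has a zero of order $d$ at $e$.
Hence
\[
\xi=t^d,\qquad t(\z^*)=-t(\z),
\]
for a local coordinate $t$ on $\RS$, and $\zeta:=t^2$ is a conformal coordinate at $e$ in the
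plane. Locally $D_\cR=\{\re\xi>0\}$ and $G=|\re\xi|$.

\subsection{Frames}\label{ssec:frames}

Recall \cite[Sections~4 and~8]{Gakhov} that $f$ has continuous traces on $F^\circ$ and
\begin{equation}\label{Plemelj}
f_+-f_-=\rho\ \text{ on }F^\circ,\qquad f(z)=o\big(|z-e|^{-1}\big)\ \text{ as }z\to e\in E.
\end{equation}
Consequently, a sectionally holomorphic function that satisfies \eqref{Plemelj} near $e$ differs
from $f$ by a function holomorphic at $e$.

A \emph{frame} is a local solution $\Lambda$ that has no zeros or poles, has non-vanishing
traces, and satisfies \eqref{growth} with two-sided bounds. Every point has a neighborhood over
which a frame exists. Off $F$ take $\Lambda=(1,1)$, and at the points of $F\setminus E_\rho$
take $\Lambda=(1,h)$. Two cases remain.

\emph{Endpoints.} Let $e=a$; for $a^{-1}$ replace $\alpha$ by $\beta$. Here $F=\{\zeta\le0\}$
and $h=h_*(\zeta)|\zeta|^{\alpha+1/2}$ on $F$ with a unit $h_*$. Using principal powers, set
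\begin{equation}\label{frame1}
\Lambda:=t^{\alpha+1/2}\ \text{ for }\re t>0,\qquad
\Lambda:=(-t)^{-\alpha-1/2}/h_*\ \text{ for }\re t<0.
\end{equation}
Relation \eqref{jump} holds because $t^{\alpha+1/2}(-t)^{\alpha+1/2}=|\zeta|^{\alpha+1/2}$ for
imaginary $t$.

\emph{Triple points.} Put $t_j(\xi):=e^{2\pi\ic j/3}\xi^{1/3}$, $j\in\Z/3\Z$. Near $e$ the set
$D_\cR$ consists of the sectors $\{t_j(\xi):|\arg\xi|<\pi/2\}$. They project onto the three
sectors $\Sigma_j$ into which $F$ divides a neighborhood of $e$. By the definition of $\cW_1$,
the jumps of $f$ met on a loop around $e$ add up to zero. They are therefore the jumps of a
function whose three pieces are holomorphic at $e$. By the remark after \eqref{Plemelj}, each
$f_j:=f|_{\Sigma_j}$ extends holomorphically to a neighborhood of $e$. The differences
$\sigma_j:=f_{j+1}-f_{j-1}$ are, up to sign, the restrictions of $\rho$, so they are units. With
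the principal root, set
\begin{equation}\label{frame3}
\Lambda:=\frac{t\,\bw}{\sigma_j\sqrt\xi}\quad\text{in the sector of $D_\cR$ over $\Sigma_j$.}
\end{equation}
The sector of $D_\cQ$ over $\Sigma_k$ borders on those of $D_\cR$ with $j=k\pm1$, and
$h=(f_j-f_k)\bw$ on the common side. So \eqref{jump} holds if in the adjacent half of that
sector we put
\[
\Lambda:=\frac{t}{\sigma_j(f_j-f_k)\sqrt\xi}
=\frac{\pm t}{(f_{k+1}-f_k)(f_{k-1}-f_k)\sqrt\xi}.
\]
The two halves fit together, since $\sqrt\xi$ changes sign on the bisector $\xi<0$. As
$\kappa(e)=1/2$ and $|\bw|\asymp|t|$, this is a frame.

By the theorems of Morera and Riemann, $X$ is a solution near a point of $F$ if and only if
$X/\Lambda$ is holomorphic on $\RS$ over a neighborhood of that point. In other words, solutions
are sections of a holomorphic line bundle $L$ on $\RS$, trivialized by the frames. Zeros of $X$
are understood as zeros of $X/\Lambda$. For the same reason $X(\z^*)Y(\z)$ is holomorphic across
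$\Delta$ for any two solutions, and $\Lambda(\z^*)\Lambda(\z)$ has no zeros. Thus the product
of $L$ with its pull-back under $\z\mapsto\z^*$ is trivial, and so $\deg L=0$.

\subsection{Existence and Uniqueness}

The conditions of Proposition~\ref{prop} describe the holomorphic sections of the bundles
\[
L\big(n\infty_\cQ-n0_\cR+p\infty_\cR\big)\quad\text{and}\quad
L\big((n-1)\infty_\cQ-n0_\cR+(p+1)\infty_\cR\big).
\]
Both have degree $p$. By the Riemann--Roch theorem \cite{Forster}, a line bundle of degree
$m>2p-2$ has an $(m+1-p)$-dimensional space of holomorphic sections. Hence $\Psi_n$ and
$\Psi^\star_{n-1}$ exist, are unique up to factors, and have $p$ additional zeros each.

Let $p=1$ and call these zeros $\z_n$ and $\z_{n-1}^\star$. Abel's theorem, applied to the
meromorphic functions $\Psi^\star_{n-1}/\Psi_n$ and $\Psi_n/\Psi_{n-1}$, gives
\begin{equation}\label{Abel}
\z^\star_{n-1}-\infty_\cR=\z_n-\infty_\cQ,\qquad \z_n-\z_{n-1}=\infty_\cQ-0_\cR\ne0
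\end{equation}
in the group law of the torus. The second relation proves the claim about $\N_\varepsilon$.

Let $p=0$. We have $D_+=hD_-$ on $\T$, while $\varphi_+\varphi_-=s$ and $S_+S_-=\widehat h$ on
the segment. Therefore $\cQ_{n+}\cQ_{n-}=s^n/h$ on $F^\circ$, which is \eqref{jump} for the pair
$(\cQ_n,z^n/\cQ_n)$. The functions $D^{\pm1}$ are bounded, and $\widehat h$ is a unit at $b$
because $D_+^2/h=D_-^2h$. So $S$ is the Szeg\H o function of a Jacobi weight times a unit: it is
bounded above and below near $b$, and $|S|^2$ has the same power behavior as $|\widehat h|$ at
$a^{\pm1}$. This gives \eqref{growth}. The conditions at $0$ and $\infty$ hold since the only
zero and the only pole of $\varphi$ are simple ones at these points. The proposition is proved.
\qed

\subsection{Coordinates}\label{ssec:coord}

We shall use $\Psi_n,\Psi^\star_{n-1}$ as a basis in the following sense.

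\begin{lemma}\label{lem:coord}
Let $n\in\N_\varepsilon$. Every pair $Y$ can be written uniquely as
$x_1\Psi_n+x_2\Psi^\star_{n-1}$, where $\bx(Y):=(x_1,x_2)$ is a function of $z$. Moreover:
\begin{itemize}
\item[(i)] if $Y$ is a solution over $U\subset\C\setminus\{0\}$, then $\bx(Y)$ is holomorphic
in $U$;
\item[(ii)] if $Y$ is a solution near $0$ and $\infty$ that obeys the conditions imposed there on
$\Psi_n$, then $\bx(Y)$ is holomorphic at both points and
$\bx(Y)(\infty)=\big(\lim_{z\to\infty}Y_\cQ/\Psi_{n,\cQ},\,0\big)$;
\item[(iii)] $C^{-1}\|Y\|_n\le|\bx(Y)|\le C\|Y\|_n$ pointwise on each compact subset of
$\C\setminus(E\cup\{0\})$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient $\Theta_n:=\Psi_n/\Phi^n$ is a multi-valued holomorphic section of the fixed bundle
$L(p\infty_\cR)$. Its length $|\Theta_n|$ in a fixed Hermitian metric is single-valued. By
Montel's theorem the sections $\Theta_n/\max_\RS|\Theta_n|$ form a normal family on the
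universal cover. No limit vanishes identically, because $\RS$ is compact. Hence \eqref{norm}
implies $\max_\RS|\Theta_n|\asymp1$. By Hurwitz's theorem $|\Theta_n|$ is also bounded below,
uniformly in $n$, outside any disk of fixed radius about $\z_n$, and everywhere if $p=0$. The
same applies to the sections $\Theta^\star_n:=\Psi^\star_{n-1}/\Phi^n$ of
$L((p+1)\infty_\cR-\infty_\cQ)$. In view of \eqref{Abel},
\begin{equation}\label{lower}
|\Theta_n(\infty_\cQ)|\,|\Theta^\star_n(\infty_\cR)|\ge C^{-1},\qquad n\in\N_\varepsilon.
\end{equation}

For two pairs put
\[
[X,Y]:=\frac{X_\cQ Y_\cR-X_\cR Y_\cQ}{z^n\widehat w}
=\frac{X(\z^*)Y(\z)-X(\z)Y(\z^*)}{z^n\bw(\z)}.
\]
If $X,Y$ are solutions, the last numerator is holomorphic and odd. So $[X,Y]$ is a holomorphic
function of $z\ne0,\infty$, also on $F$. It is holomorphic at $0$ if $X_\cR,Y_\cR=\cO(z^n)$.
By \eqref{infty} and Liouville's theorem, $[\Psi_n,\Psi^\star_{n-1}]$ is the constant
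\[
d_n=\lim_{z\to\infty}\frac{\Psi_{n,\cQ}\Psi^\star_{n-1,\cR}}{z^n\widehat w}.
\]
Since $|\Phi(\z)\Phi(\z^*)|=|z|$, estimate \eqref{lower} says that $|d_n|\ge C^{-1}$. Cramer's
rule gives
\[
\bx(Y)=d_n^{-1}\big([Y,\Psi^\star_{n-1}],\,[\Psi_n,Y]\big),
\]
whence (i) and (ii). Finally, $|[X,Y]|\le2\|X\|_n\|Y\|_n/|w|$, and on the compact sets in (iii)
the upper bounds for $\Theta_n,\Theta_n^\star$ read $\|\Psi_n\|_n,\|\Psi^\star_{n-1}\|_n\le C$.
This proves (iii).
\end{proof}

\section{Proof of Theorems~\ref{thm:real} and~\ref{thm:complex}}

\subsection{Boundary Relation}

Take $n\in\N_\varepsilon$ and any non-trivial solution of \eqref{Pade}, and set
\[
X:=\big(Q_n,\ \widehat w\,(Q_nf-P_n)\big).
\]
This pair satisfies the assumptions of Lemma~\ref{lem:coord}(ii). So $\bx(X)$ is holomorphic in
$\overline\C\setminus F$ and
\[
\bx(X)(\infty)=(\lambda,0),\qquad\lambda:=\lim_{z\to\infty}Q_n/\Psi_{n,\cQ}.
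\]
We have to show that $\bx(X)$ is nearly constant.

By \eqref{Plemelj}, $X_{\cR+}+X_{\cR-}=hQ_n$ on $F^\circ$. Therefore the pair
\begin{equation}\label{tilde}
\widetilde X:=\big(Q_n-X_\cR/h,\ X_\cR\big),
\end{equation}
defined wherever $h$ has been continued, satisfies \eqref{jump}. Near $e\in E\setminus E_\rho$
the function $h/(2\widehat w)$ satisfies \eqref{Plemelj}, so $\widehat wf$ is bounded there.
Thus $\widetilde X$ is a solution over a neighborhood of $F\setminus E_\rho$.

\subsection{Covering of the Sphere}

Fix a closed set $B\subset\overline\C\setminus F$. For $e\in E_\rho$ let $U_e(r)$ be the
neighborhood $\{|\xi|<r\}$ of $e$ in the plane. Choose $r$ so small that the sets
$\overline{U_e(4r)}$ are disjoint, miss $B$, the origin, and the other points of $E$, and lie in
the neighborhoods used in Section~\ref{ssec:frames}. Within $\overline{U_e(4r)}$ continue $h$
from each arc of $F$, on both sides, up to the nearest bisector $\{\xi\in\mathbb R\}$. This
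defines $\widetilde X$ there. The next lemma is proved in Section~\ref{sec:local}.

\begin{lemma}\label{lem:vertex}
Let $e\in E_\rho$ and $\|\widetilde X\|_n\le M$ on $\partial U_e(4r)$. Then there is a solution
$X_e$ over $U_e(2r)$ such that $\|\widetilde X-X_e\|_n\le CM/n$ in $U_e(2r)\setminus U_e(r)$.
\end{lemma}

Let $V:=\overline\C\setminus\bigcup_{e\in E_\rho}\overline{U_e(r)}$ and
\[
\Omega:=\{z\in V:G(z)>\delta\},\qquad\widetilde\Omega:=\{z\in V:G(z)<2\delta\}.
\]
Here $\delta\in(0,r/2)$ is so small that $B\subset\Omega$ and $h$ is holomorphic and without
zeros on the closure of $\widetilde\Omega$. This closure misses the bisectors, on which
$G=|\xi|$. The open sets $\Omega$, $\widetilde\Omega$, $U_e(2r)$ cover the sphere and do not
depend on $n$. By Lemma~\ref{lem:coord} they carry the holomorphic functions $\bx(X)$,
$\bx(\widetilde X)$, $\bx(X_e)$, respectively, which we list as $\bx_1,\bx_2,\ldots$ Put
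\[
N:=\max\Big\{\sup_\Omega|\bx(X)|,\ \sup_{\widetilde\Omega}|\bx(\widetilde X)|\Big\}.
\]
This number is positive since $Q_n\not\equiv0$. It is finite since both functions are
holomorphic on the closures of the respective sets.

Let $K$ be the union of $\Omega\cap\widetilde\Omega$ and the sets $V\cap\overline{U_e(4r)}$. It
contains all the overlaps of the covering, lies in $V=\Omega\cup\widetilde\Omega$, and is
relatively compact in $\C\setminus(E\cup\{0\})$. As $X$ and $\widetilde X$ have the same
$\cR$-component, Lemma~\ref{lem:coord}(iii) gives $|X_\cR|\le CN|z|^{n/2}e^{-nG/2}$ on $K$.
Hence
\[
\|X-\widetilde X\|_n\le CNe^{-nG}\quad\text{and}\quad\|\widetilde X\|_n\le CN\qquad\text{on }K.
\]
Thus Lemma~\ref{lem:vertex} applies with $M=CN$. Using Lemma~\ref{lem:coord}(iii) once more, we
get on every overlap
\begin{equation}\label{overlap}
|\bx_j-\bx_k|\le CN\eta_n,\qquad
\eta_n:=\begin{cases}e^{-n\delta},&E_\rho=\varnothing,\\ 1/n,&E_\rho\ne\varnothing.\end{cases}
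\end{equation}

\subsection{Asymptotics}

Let $\{\chi_j\}$ be a fixed smooth partition of unity subordinate to the covering, and put
$\bx:=\sum_j\chi_j\bx_j$. On the $k$-th set, \eqref{overlap} shows that
\[
\bx-\bx_k=\sum_j\chi_j(\bx_j-\bx_k)\quad\text{and}\quad
\bar\partial\bx=\sum_j(\bx_j-\bx_k)\,\bar\partial\chi_j
\]
are at most $CN\eta_n$ in modulus. In a fixed neighborhood of infinity $\bx=\bx(X)$. By the
Cauchy--Pompeiu formula,
\[
|\bx(z)-(\lambda,0)|=\left|\frac1\pi\iint_\C\frac{\bar\partial\bx(s)}{z-s}\,\dd A(s)\right|
\le CN\eta_n .
\]
So $|\bx_k-(\lambda,0)|\le CN\eta_n$ for every $k$. In particular $N\le|\lambda|+CN\eta_n$, and
$N\le2|\lambda|$ for large $n$. It follows that $\lambda\ne0$, that is, $\deg Q_n=n$, and that
\[
X=\lambda\big[(1+\upsilon_{n1})\Psi_n+\upsilon_{n2}\Psi^\star_{n-1}\big],\qquad
|\upsilon_{n1}|,|\upsilon_{n2}|\le C\eta_n\ \text{ on }B,
\]
where $(1+\upsilon_{n1},\upsilon_{n2}):=\bx(X)/\lambda$. For non-real $a$ and monic $Q_n$ we
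have $\lambda=\gamma_n$, and the two components of this identity are \eqref{asymp}. This proves
Theorem~\ref{thm:complex}.

For real $a$ we have $\lambda\Psi_n=\gamma_n(\cQ_n,z^n/\cQ_n)$. By \eqref{QR-real}, the error
terms $\upsilon_{\cQ_n},\upsilon_{\cR_n}$ are the two components of
$\upsilon_{n1}+\upsilon_{n2}\Psi^\star_{n-1}/\Psi_n$. The quotient
$\Psi^\star_{n-1}/\Psi_n=\Theta_n^\star/\Theta_n$ is bounded uniformly in $n$ over compact
subsets of $\C$, see Section~\ref{ssec:coord}. Its only pole is a simple one at $\infty_\cR$,
where $\upsilon_{n2}$ vanishes. So \eqref{rate} holds on compact subsets of $\C\setminus F$, and
near infinity by the maximum principle. This proves Theorem~\ref{thm:real}. \qed

\section{Proof of Lemma~\ref{lem:vertex}}\label{sec:local}

In this section the constants in $\cO(M)$ and $\cO(M/n)$ are independent of $n$ and $M$.

\subsection{A Priori Estimate}

\begin{lemma}\label{lem:key}
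Let $\mu>-1$ and $r_0>0$. Let $Z$ be holomorphic on the part $0<|\xi|\le r_0$ of the Riemann
surface of the logarithm, with
\begin{equation}\label{three}
Z(\xi e^{\pi\ic})+Z(\xi e^{-\pi\ic})=2\mu Z(\xi),
\end{equation}
and let $|\xi|^\nu Z(\xi)$ be bounded in $|\arg\xi|\le\pi$ for some $\nu<1$. Put
$u(\xi):=\xi^{1/2}e^{n\xi/2}Z(\xi)$ and assume that $|u|\le M$ for $|\xi|=r_0$,
$|\arg\xi|\le\pi$. Then there is a function $H$, holomorphic in the disk $|\xi|<r_0$, such that
\[
H=\cO(M)\quad\text{and}\quad u=H+\cO(M/n)
\]
in a neighborhood of any compact subset of $\{0<|\xi|<r_0,\ |\arg\xi|\le\pi\}$. The neighborhood
and the constants depend only on this subset, $\mu$, and $r_0$.
\end{lemma}

\begin{proof}
By \eqref{three}, $u(se^{\pi\ic})-u(se^{-\pi\ic})=2\ic\mu e^{-ns}u(s)$ for $s>0$. The growth
condition allows us to apply Cauchy's formula in the slit disk. It gives
\begin{equation}\label{Stieltjes}
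u(\xi)+\frac\mu\pi\int_0^{r_0}\frac{e^{-ns}u(s)}{s+\xi}\,\dd s
=H(\xi):=\frac1{2\pi\ic}\int_{|s|=r_0}\frac{u(s)\dd s}{s-\xi},\qquad|\arg\xi|<\pi.
\end{equation}
Clearly $|H(\xi)|\le CM\log\frac{2r_0}{r_0-|\xi|}$, and therefore
$\int_0^{r_0}e^{-ns}|H|^2\dd s\le CM^2/n$.

For every $\phi\in L^2(0,r_0)$,
\[
0\le\int_0^{r_0}\!\!\int_0^{r_0}\frac{\phi(s)\overline{\phi(\xi)}}{s+\xi}\,\dd s\,\dd\xi
\le\pi\int_0^{r_0}|\phi|^2\dd s.
\]
The lower bound follows from $1/(s+\xi)=\int_0^\infty e^{-\tau s}e^{-\tau\xi}\dd\tau$, and the
upper one is Hilbert's inequality \cite[Theorem~316]{HLP}. The integral
$I:=\int_0^{r_0}e^{-ns}|u|^2\dd s$ is finite since $\nu<1$. Multiply \eqref{Stieltjes} by
$e^{-n\xi}\overline{u(\xi)}$, integrate over $(0,r_0)$, and take $\phi=e^{-ns}u$, for which
$\int|\phi|^2\dd s\le I$. We obtain
\[
\min\{1,1+\mu\}\,I\le\int_0^{r_0}e^{-ns}|Hu|\,\dd s\le CM\sqrt{I/n}.
\]
Hence $I\le CM^2/n$ and
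\[
\int_0^{r_0}e^{-ns}|u|\,\dd s\le\sqrt{I/n}\le CM/n.
\]
By \eqref{Stieltjes}, this proves the lemma away from the rays $\arg\xi=\pm\pi$.

To treat a point $s_0e^{\pm\pi\ic}$, fix a small disk about $s_0$. We already know that
$u=\cO(M)$ on it. In \eqref{Stieltjes} replace its real diameter by the upper or the lower
semicircle, respectively. The identity then continues to a full neighborhood of
$s_0e^{\pm\pi\ic}$, and the semicircle contributes $M$ times an exponentially small quantity.
\end{proof}

\subsection{Reduction}

Fix $e\in E_\rho$, a branch of $z^{1/2}$ near $e$, and the frame $\Lambda$ from \eqref{frame1}
or \eqref{frame3}. Since $\widetilde X$ and $\Lambda$ both satisfy \eqref{jump}, the function
\[
u(t):=z^{-n/2}e^{n\xi/2}\widetilde X/\Lambda
\]
is holomorphic in each of the $d$ sectors $|\arg\xi|<\pi$ of the disk $|\xi|\le 4r$ in the
$t$-plane. Any analytic formula for $u$ on $D_\cR$ thus holds throughout the corresponding
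sector. By assumption, $u=\cO(M)$ for $|\xi|=4r$. It suffices to find a function $H(t)$,
holomorphic for $|\xi|\le2r$, such that
\begin{equation}\label{goal}
u=H+\cO(M/n),\qquad r\le|\xi|\le2r.
\end{equation}
Indeed, $X_e:=z^{n/2}e^{-n\xi/2}\Lambda H$ is then as required.

\subsection{Endpoints}

Let $e=a$; again, for $a^{-1}$ replace $\alpha$ by $\beta$. Here $\xi=t$, and $\bw/t$ is a unit
in $\zeta=t^2$. The jump of $y(\zeta):=(\bw/t)z^{-n/2}(Q_nf-P_n)$ across the negative axis is
$|\zeta|^\alpha$ times a holomorphic function, and $y=o(1/\zeta)$. Subtracting an explicit
function with the same jump, we find that
\[
y=A_1+\zeta^\alpha A_2\quad(\alpha\notin\Z),\qquad
y=A_1+\zeta^\alpha\log\zeta\,A_2\quad(\alpha\in\Z),
\]
with $A_1,A_2$ holomorphic in $\overline{U_e(4r)}$. Let $k:=\max\{0,\lfloor\alpha\rfloor\}$. For
$0\le m\le k$ the derivative $y^{(m)}$ has the same form with $\alpha-m$ in place of $\alpha$.
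Consequently
\[
Z_m(t):=(-4/n)^m\,t^{m-\alpha}y^{(m)}(t^2)
\]
satisfies \eqref{three} with $\mu=\cos\pi(\alpha-m)$, and grows no faster than
$|t|^{-|\alpha-m|}\log(1/|t|)$ at the origin. Put $u_m:=t^{1/2}e^{nt/2}Z_m$. Then $u_0=u$ by
\eqref{frame1}, and differentiation gives
\begin{equation}\label{ladder}
u_{m+1}=u_m-\frac2n\Big(u_m'+\frac{\alpha-m-1/2}{t}\,u_m\Big).
\end{equation}

Since $|\alpha-k|<1$, Lemma~\ref{lem:key} applies to both $t^kZ_0$ and $Z_k$, with
$\mu=\cos\pi(\alpha-k)>-1$. Applied to $t^kZ_0$ with $r_0=4r$, it shows that $u=\cO(M)$ in a
fixed neighborhood of $\{r\le|t|\le3r,\ |\arg t|\le\pi\}$. By \eqref{ladder} and Cauchy's
estimates, $u_k=u+\cO(M/n)$ on this set. Applied to $Z_k$ with $r_0=3r$, the lemma now gives
$u_k=H+\cO(M/n)$ for $r\le|t|\le2r$. This proves \eqref{goal}.

\subsection{Triple Points}

The functions $y_j(\zeta):=z^{-n/2}\sigma_j(Q_nf_j-P_n)$ are holomorphic in
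$\overline{U_e(4r)}$. Since $\sum_j\sigma_j=\sum_j\sigma_jf_j=0$,
\begin{equation}\label{sum}
y_0+y_1+y_2=0.
\end{equation}
By \eqref{frame3}, $u(t_j)=\xi^{1/2}e^{n\xi/2}\,t_j^{-1}y_j(t_j^2)$ for $t_j=t_j(\xi)$,
$|\arg\xi|\le\pi$. Take the discrete Fourier transform in $j$: for $k=0,1,2$ let
\[
Z_k(\xi):=\frac13\sum_jt_j^{-1-k}y_j(t_j^2),\qquad
u_k(\xi):=\xi^{1/2}e^{n\xi/2}Z_k(\xi)=\frac13\sum_jt_j^{-k}u(t_j).
\]
Then $u_k=\cO(M)$ for $|\xi|=4r$, and in all three sectors
\[
u(t)=u_0(\xi)+tu_1(\xi)+t^2u_2(\xi).
\]
As $t_j(\xi e^{\pm\pi\ic})=-t_{j\mp1}(\xi)$, identity \eqref{sum} yields
\[
Z_k(\xi e^{\pi\ic})+Z_k(\xi e^{-\pi\ic})
=\frac13\sum_j(-t_j)^{-1-k}(y_{j+1}+y_{j-1})(t_j^2)=(-1)^kZ_k(\xi).
\]
This is \eqref{three} with $\mu=\pm1/2$. The functions $|\xi|^{2/3}Z_k$ are bounded. This is
obvious for $k=0,1$, and for $k=2$ the term of order $\xi^{-1}$ vanishes by \eqref{sum}. So
Lemma~\ref{lem:key} gives $u_k=H_k+\cO(M/n)$ for $r\le|\xi|\le2r$, and \eqref{goal} holds with
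\[
H(t):=H_0(t^3)+tH_1(t^3)+t^2H_2(t^3).
\]
This completes the proof of Lemma~\ref{lem:vertex}. \qed

\end{document}
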